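\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\alb}{\mathrm{alb}}
\newcommand{\hhom}{\mathrm{hom}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Weierstrass pencils and symplectic automorphisms]{On Weierstrass pencils and symplectic automorphisms of elliptic surfaces}
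\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon S\to B$ be a complex smooth projective elliptic surface. We give a short proof that every symplectic automorphism of $S$ preserving $f$ is the identity on the Albanese kernel $\CH_0(S)_\alb$. In Kodaira dimension one, this recovers a theorem of Du and Liu and removes its exceptional cases $p_g(S)=q(S)\in\{1,2\}$. The main step is to rescale the two coefficients of a Weierstrass equation. Neither results on K3 surfaces nor finite dimensional motives are needed.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are defined over $\CC$.

The Chow group of zero cycles of a smooth projective surface $S$ has a filtration
\[
\CH_0(S)\supset \CH_0(S)_\hhom\supset \CH_0(S)_\alb
\]
by the classes of degree zero and the kernel of the Albanese map. The last term is infinite dimensional as soon as $p_g(S)>0$ \cite{Mum69}. According to the conjectures of Bloch and Beilinson, it should nevertheless be governed by the holomorphic $2$-forms. Call an automorphism \emph{symplectic} if it fixes every element of $H^{2,0}(S)$, and write $\Aut_s(S)$ for the group of such automorphisms. Then the prediction reads as follows.

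\begin{conj}\label{conj: sym}
For every smooth projective surface $S$, the action of $\Aut_s(S)$ on $\CH_0(S)_\alb$ is trivial.
\end{conj}

If $p_g(S)=0$, this follows from Bloch's conjecture that $\CH_0(S)_\alb=0$. The latter was proved for $\kappa(S)\leq 1$ in \cite{BKL76}, and proofs in general have recently been announced; see for instance \cite{OAI26}. For K3 surfaces, automorphisms of finite order were treated by Voisin \cite{Voi12} and Huybrechts \cite{Huy12}, and arbitrary ones in the preprints \cite{LYZ23, CL26}. Surfaces with a genus two fibration are studied in \cite{DL25}. In Kodaira dimension one, Du and Liu obtained

\begin{thm}[{\cite[Theorem~1.3]{DL23}}]\label{thm: DL}
Let $S$ be a smooth projective surface with $\kappa(S)=1$. The image of $\Aut_s(S)$ in $\Aut(\CH_0(S)_\alb)$ has order at most $3$, and it is trivial if $(p_g(S),q(S))\notin\{(1,1),(2,2)\}$.
\end{thm}

Their proof, the only one we know of, separates the cases $\chi(\mo_S)=0$, $1$, $2$ and $\geq 3$. For $\chi(\mo_S)=0$ it uses Kimura's theory of finite dimensional motives \cite{Kim05}. In the other cases it studies the action on the base curve through the canonical map, handles involutions by the theorem of \cite{BKL76}, and appeals to \cite{Voi12, Huy12} when the Jacobian fibration is a K3 surface.

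We give a proof that needs neither this case division nor any of these theorems, and that leaves no exceptions. By an elliptic fibration we mean a morphism $f\colon S\to B$ from a smooth projective surface onto a smooth curve whose general fiber is a connected curve of genus one. It need not be relatively minimal or have a section. Let $\Aut_f(S)$ be the group of automorphisms of $S$ that permute the fibers of $f$. Our main result is

\begin{thm}\label{thm: main}
For every elliptic fibration $f\colon S\to B$, the action of $\Aut_f(S)\cap\Aut_s(S)$ on $\CH_0(S)_\alb$ is trivial.
\end{thm}

When $\kappa(S)=1$, the Iitaka fibration is elliptic and is preserved by all automorphisms. Hence we get

\begin{cor}\label{cor: main}
Conjecture~\ref{conj: sym} is true for all surfaces of Kodaira dimension one. In particular, Theorem~\ref{thm: DL} holds.
\end{cor}

Theorem~\ref{thm: main} also contains the two other main results of \cite{DL23}, which concern elliptic K3 surfaces and automorphisms fixing all holomorphic forms.

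Let us describe the argument. As in \cite{BKL76, DL23}, we first replace $S$ by its Jacobian fibration $J$ (Section~\ref{sec: J}). If $J$ is isotrivial, a bilinear computation on a product of two curves suffices (Section~\ref{sec: const}). Otherwise $J$ has a Weierstrass equation $y^2=x^3+ax+b$ in which $a$ and $b$ are both nonzero. Given a point $P$ satisfying this equation, choose constants $(s,t)\neq(0,0)$ such that $sax+tb$ vanishes at $P$, and consider the pencil
\begin{equation}\label{eq: pencil}
y^2=x^3+(1+s\lambda)\,ax+(1+t\lambda)\,b,\qquad \lambda\in\Aff^1.
\end{equation}
It has three evident properties:
\begin{itemize}[leftmargin=*]
\item the automorphism acts on the general member, and is still symplectic there;
\item the total space is birational to $B\times\PP^2$, because one can solve for $\lambda$;
\item the point $P$ is cut out on the member $\lambda=0$ by the curve $\{P\}\times\Aff^1$.
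\end{itemize}
The first two properties allow us to move the relevant part of any $1$-cycle on the total space into members of the pencil. By the third, the corresponding part of $[P]$ is then zero (Section~\ref{sec: vary}).

The idea of using pencils of invariant surfaces, together with the Abel--Jacobi map of the total space, is due to Voisin \cite{Voi92}; see also \cite{Pet09, GT11}. Proposition~\ref{prop: vertical} is a variant of her argument, which we prove in full. Our contribution is the observation that the pencils \eqref{eq: pencil} are available on every non-isotrivial Jacobian fibration, whatever its invariants and its automorphisms. Beyond Weierstrass models, resolution of singularities and general Hodge theory, we use Rojtman's theorem that $\CH_0(S)_\alb$ is torsion free \cite{Roj80}.

\section{Fibration-preserving automorphisms and the Jacobian}\label{sec: J}
Let $f\colon S\to B$ be an elliptic fibration, and let $B^0\subset B$ be the open set over which $f$ is smooth. The Jacobian fibration $j\colon J\to B$ is relatively minimal, has a zero section, and has fibers $J_r=\Pic^0(S_r)$ for $r\in B^0$. An automorphism $\sigma\in\Aut_f(S)$ acts on these fibers by pushing forward divisors. By the uniqueness of relatively minimal models, this defines an automorphism $\sigma_J\in\Aut_j(J)$ preserving the zero section.

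This section is a condensed account of the reduction in \cite[Sections~2 and~4]{DL23}, which builds on \cite{BKL76}. We fix a smooth ample curve $M\subset S$, of degree $d$ over $B$.

\begin{lem}\label{lem: fibers}
The space $\CH_0(S)_{\alb,\QQ}$ lies in the $\QQ$-span of the classes $[p]-[p']$, where $p$ and $p'$ belong to the same smooth fiber of $f$.
\end{lem}
\begin{proof}
By the moving lemma, a class $\alpha\in\CH_0(S)_\alb$ can be written as $\sum n_k[p_k]$ with $f(p_k)\in B^0$. Abel's theorem on $B$ gives $f_*\alpha=0$, so
\[
d\alpha=d\alpha-M\cdot f^*f_*\alpha=\sum n_k\bigl(d[p_k]-M\cdot S_{f(p_k)}\bigr).
\]
Each summand is a cycle of degree zero on a smooth fiber.
\end{proof}

A dominant rational map $\phi$ of smooth projective surfaces induces, through its graph, maps $\phi_*$ and $\phi^*$ on $\CH_0$. Like all correspondences, they respect the Albanese kernels.

\begin{prop}\label{prop: reduction}
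Let $\sigma\in\Aut_f(S)$ be symplectic. Then $\sigma_J$ is symplectic. If $\sigma_J$ is the identity on $\CH_0(J)_{\alb,\QQ}$, then $\sigma$ is the identity on $\CH_0(S)_\alb$.
\end{prop}
\begin{proof}
Define $\phi\colon S\dashrightarrow J$ by $\phi(p)=d[p]-M|_{S_r}$ for $p\in S_r$ and $r\in B^0$. Over $B^0$ this is a finite \'etale map of degree $d^2$, whose fibers are the orbits of the translations by $d$-torsion points. Over $B^0$ we also have
\[
\phi\circ\sigma=\tau\circ\sigma_J\circ\phi,
\]
where $\tau$ is the translation by the section $r\mapsto(\sigma(M)-M)|_{S_r}$.

Locally over $B^0$, a holomorphic $2$-form $\omega$ on $J$ can be written as $g(r)\,dr\wedge dz$, with $z$ a flat coordinate on the fibers. Thus $\tau^*\omega=\omega$, and $\phi^*\sigma_J^*\omega=\sigma^*\phi^*\omega=\phi^*\omega$. This shows that $\sigma_J$ is symplectic.

Translations of a curve of genus one act trivially on its divisor classes of degree zero. Therefore the identities
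\[
\phi_*\sigma_*\alpha=\sigma_{J*}\phi_*\alpha,\qquad \phi^*\phi_*\alpha=d^2\alpha
\]
hold for the classes $\alpha=[p]-[p']$ of Lemma~\ref{lem: fibers}, and hence for all $\alpha\in\CH_0(S)_{\alb,\QQ}$. So $\phi_*$ embeds $\CH_0(S)_{\alb,\QQ}$ equivariantly into $\CH_0(J)_{\alb,\QQ}$. We conclude by Rojtman's theorem.
\end{proof}

\section{Elliptic surfaces with constant moduli}\label{sec: const}
In this section and the next, $j\colon J\to B$ is a relatively minimal elliptic fibration with a zero section, and $\sigma\in\Aut_j(J)$ is a symplectic automorphism preserving that section.

\begin{thm}\label{thm: const}
If all smooth fibers of $j$ are isomorphic to one elliptic curve $E$, then $\sigma$ is the identity on $\CH_0(J)_{\alb,\QQ}$.
\end{thm}

This covers the case $\chi(\mo_S)=0$ of Theorem~\ref{thm: DL}, for which Du and Liu asked for a proof without motives \cite[Section~5]{DL23}. We start with products.

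\begin{lem}\label{lem: product}
Let $C$ be a smooth projective curve, and let $\theta=\sum n_k(\gamma_k\times\epsilon_k)$ be a formal sum with $n_k\in\ZZ$, $\gamma_k\in\Aut(C)$ and $\epsilon_k\in\Aut(E,0)$. If $\theta^*$ vanishes on $H^{2,0}(C\times E)$, then $\theta_*$ vanishes on $\CH_0(C\times E)_\alb$.
\end{lem}
\begin{proof}
Write $A=\Pic^0(C)=T/\Lambda$, where $T=H^0(C,K_C)^\vee$. For $w\in A$ and $z\in E=\Pic^0(E)$, let $\{w,z\}\in\CH_0(C\times E)_\alb$ be their exterior product, which is biadditive. Fix $c_0\in C$. Every zero cycle of degree zero is a sum of such products and of a cycle $w\times[0]+[c_0]\times z$, and the latter has Albanese image $(w,z)$. Hence the products generate $\CH_0(C\times E)_\alb$.

We recall the classical relation
\begin{equation}\label{eq: skew}
\{\psi(t),z\}=-\{\psi(z),t\}\qquad (t,z\in E),
\end{equation}
valid for every homomorphism $\psi\colon E\to A$. Since $\psi$ is induced by a correspondence from $E$ to $C$, it is enough to check it when $C=E$ and $\psi$ is the identity. In that case $\{z,z\}=(\Delta_*-i_{1*}-i_{2*})([z]-[0])$, where $\Delta, i_1,i_2\colon E\to E\times E$ are the diagonal and the two axes. So $\{z,z\}$ is additive in $z$, and expanding $\{t+z,t+z\}$ gives \eqref{eq: skew}.

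View the $\epsilon_k$ as complex numbers. Since $H^{2,0}(C\times E)=H^{1,0}(C)\otimes H^{1,0}(E)$, the hypothesis says that
\begin{equation}\label{eq: tangent}
\textstyle\sum n_k\epsilon_k\gamma_{k*}=0\quad\text{on } T.
\end{equation}
If all $\epsilon_k$ are $\pm1$, then $\theta_*\{w,z\}=\{\sum n_k\epsilon_k\gamma_{k*}w,z\}=0$, as desired.

Otherwise $E=\CC/\ZZ[\delta]$, where $\delta$ is a primitive third or fourth root of unity. Expanding each $\epsilon_k$ in the basis $1,\delta$, we obtain endomorphisms $u,v$ of $A$ with
\[
\theta_*\{w,z\}=\{u(w),z\}+\{v(w),\delta z\},
\]
and \eqref{eq: tangent} becomes $u=-\delta v$ on $T$. As $\Lambda$ spans $T$, we may assume that $w$ is the class of $t\ell$, with $t\in\CC$ and $\ell\in\Lambda$. Both $v(\ell)$ and $\delta v(\ell)=-u(\ell)$ lie in $\Lambda$, so $z\mapsto z\,v(\ell)$ defines a homomorphism $\psi\colon E\to A$. We have $v(w)=\psi(t)$ and $u(w)=-\psi(\delta t)$. Applying \eqref{eq: skew} to $\psi\circ\delta$ and to $\psi$, we find
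\[
\theta_*\{w,z\}=-\{\psi(\delta t),z\}+\{\psi(t),\delta z\}
=\{\psi(\delta z),t\}-\{\psi(\delta z),t\}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: const}]
The isomorphisms $c\colon(E,0)\to(J_r,0)$ onto the smooth fibers form an \'etale $\Aut(E,0)$-torsor over an open subset of $B$. Let $C$ be the smooth completion of one of its components, and let $H\subset\Aut(E,0)$ be the stabilizer of that component. The map
\[
\pi\colon C\times E\dashrightarrow J,\qquad (c,z)\mapsto c(z),
\]
is birationally the quotient by $H$, which acts by $g(c,z)=(c\circ g^{-1},gz)$. For a suitable $\epsilon\in\Aut(E,0)$, the map $c\mapsto\sigma\circ c\circ\epsilon^{-1}$ preserves the chosen component. Then $\tilde\sigma(c,z)=(\sigma\circ c\circ\epsilon^{-1},\epsilon z)$ is an automorphism of $C\times E$ lifting $\sigma$.

Put $\theta=\sum_{g\in H}(g\tilde\sigma-g)$. For $\omega\in H^{2,0}(C\times E)$, the form $\sum_g g^*\omega$ descends to a holomorphic form on $J$, so it is fixed by $\tilde\sigma^*$. Thus $\theta^*\omega=0$. By Lemma~\ref{lem: product}, every $\alpha\in\CH_0(J)_\alb$ satisfies
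\[
0=\pi_*\theta_*\pi^*\alpha=|H|^2(\sigma_*\alpha-\alpha).\qedhere
\]
\end{proof}

\section{Elliptic surfaces with varying moduli}\label{sec: vary}
With $J$ and $\sigma$ as in Section~\ref{sec: const}, it remains to prove

\begin{thm}\label{thm: vary}
If $j$ is not isotrivial, then $\sigma$ is the identity on $\CH_0(J)_{\alb,\QQ}$.
\end{thm}

We first study $1$-cycles on threefolds such as the total space of \eqref{eq: pencil}. Cohomology has rational coefficients unless stated otherwise, and groups act on cohomology and on cycles by push-forward.

\begin{lem}[cf.~\cite{BS83}]\label{lem: AJ}
Let $X$ be a smooth projective threefold birational to $B\times\PP^2$. Then the Abel--Jacobi map
\[
\AJ\colon\CH_1(X)_{\hhom,\QQ}\to H^3(X,\RR)/H^3(X,\QQ)
\]
on homologically trivial $1$-cycles is injective.
\end{lem}
\begin{proof}
For $B\times\PP^2$ both sides are $\Pic^0(B)_\QQ$, and the assertion is Abel's theorem. Blowing up a point changes neither side, and blowing up a smooth curve $Z$ adds $\Pic^0(Z)_\QQ$ to both. Some sequence of such blow-ups admits a birational morphism to $X$. Pull-back along this morphism is injective on Chow groups and commutes with $\AJ$.
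\end{proof}

We will use two standard facts of Hodge theory. Let $Z$ be smooth and projective, and let $Z^0\subset Z$ be the complement of a divisor.
\begin{enumerate}[label=(H\arabic*), leftmargin=*]
\item\label{H1} The image of $H^k(Z)\to H^k(Z^0)$ is the term $W_kH^k(Z^0)$ of the weight filtration, and a surjection of mixed Hodge structures is surjective on each $W_k$ \cite[3.2.17 and 2.3.5]{Del71}.
\item\label{H2} The kernel of $H^k(Z)\to H^k(Z^0)$ is $i_*H^{k-2}(Y)$, where $i\colon Y\to Z$ is the disjoint union of resolutions of the components of $Z\setminus Z^0$ \cite[8.2.8]{Del74}.
\end{enumerate}

Given a fibration $h\colon X\to\PP^1$, call a class in $\CH_1(X)_\QQ$ \emph{vertical} if it is a linear combination of curves contained in fibers of $h$.

\begin{prop}[cf.~\cite{Voi92}]\label{prop: vertical}
Let $X$ be as in Lemma~\ref{lem: AJ}, let $h\colon X\to\PP^1$ be a fibration, and let $G$ be a finite group acting on $X$ and preserving each fiber of $h$. Suppose that an idempotent $e\in\QQ[G]$ annihilates $H^{2,0}$, $H^3$ and $H^4$ of the general fiber. Then every class in $e\,\CH_1(X)_\QQ$ is vertical.
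\end{prop}
\begin{proof}
Choose finitely many divisors generating the N\'eron--Severi group of the geometric generic fiber of $h$, and spread them out. We get a smooth projective curve $C$, with one component for each divisor, a finite map $\rho\colon C\to\PP^1$, and a $2$-cycle $D$ on $C\times_{\PP^1}X\subset C\times X$. For very general $\lambda$, the classes $[D_c]$ with $\rho(c)=\lambda$ generate the N\'eron--Severi group of the fiber $X_\lambda$.

Let $U\subset\PP^1$ be a nonempty affine open set over which $h$ and $\rho$ are smooth. Write $X_U$ and $C_U$ for its preimages, and $R^k$ for the local system $R^kh_*\QQ$ on $U$. Let $i\colon Y\to X$ be as in \ref{H2} for the open set $X_U$. Note that all $1$-cycles in the images of $D_*$ and $i_*$ are vertical, and that $e$ preserves vertical classes.

Local systems on $U$ have no cohomology in degree $\geq2$, and $eR^3=eR^4=0$. So the Leray spectral sequence gives
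\begin{equation}\label{eq: Leray}
eH^4(X_U)=0,\qquad eH^3(X_U)=H^1(U,eR^2).
\end{equation}
By the Lefschetz theorem on $(1,1)$-classes, $eH^2(X_\lambda)$ is spanned by divisor classes. Hence the map of local systems $\rho_*\QQ\to eR^2$ given by $c\mapsto e[D_c]$ is surjective. Since $H^2$ of its kernel vanishes, it induces a surjection
\[
H^1(C_U)=H^1(U,\rho_*\QQ)\longrightarrow H^1(U,eR^2)=eH^3(X_U).
\]
This is the map $eD_*$: pull back to $C_U\times_UX_U$, multiply by the divisor class $[D]$, take the trace to $X_U$, and apply $e$. In particular, it is a morphism of mixed Hodge structures of type $(1,1)$. By \ref{H1}, every class in $eH^3(X)$ therefore agrees on $X_U$ with a class in $eD_*H^1(C)$. By \ref{H2}, we conclude that
\begin{equation}\label{eq: H3}
eH^3(X)=e\bigl(D_*H^1(C)+i_*H^1(Y)\bigr).
\end{equation}

Now let $\zeta\in e\,\CH_1(X)_\QQ$. By \eqref{eq: Leray} and \ref{H2}, its cohomology class lies in $i_*H^2(Y)$. Polarizable Hodge structures are semisimple, so this class is the image of a Hodge class, that is, of the class of a $\QQ$-divisor $\xi$ on $Y$ (cf.~\cite[Section~1]{Voi13}). After subtracting the vertical class $ei_*\xi$, we may assume that $\zeta$ is homologically trivial.

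Then $\AJ(\zeta)$ is represented by an element of $eH^3(X,\RR)$. Abel--Jacobi maps commute with correspondences, so \eqref{eq: H3} provides $\gamma\in\Pic^0(C)_\QQ$ and $\xi'\in\Pic^0(Y)_\QQ$ with
\[
\AJ(\zeta)=\AJ\bigl(e(D_*\gamma+i_*\xi')\bigr).
\]
By Lemma~\ref{lem: AJ}, $\zeta$ equals the vertical class $e(D_*\gamma+i_*\xi')$.
\end{proof}

Next we recall the Weierstrass model; see \cite[Lectures II--IV]{Mir89}. Let $L=j_*\omega_{J/B}$, and let $V$ be the total space of $L^2\oplus L^3$, with tautological coordinates $x,y$.
\begin{enumerate}[label=(W\arabic*), leftmargin=*]
\item\label{W1} There are canonical sections $a\in H^0(B,L^4)$ and $b\in H^0(B,L^6)$ with the following property. The smooth locus $W$ of the surface $y^2=x^3+ax+b$ in $V$ is the complement in $J$ of the zero section and of the fiber components disjoint from it. The pair $(a,b)$ is \emph{minimal}: the section $4a^3+27b^2$ is nonzero, and no point of $B$ has both $\ord\, a\geq4$ and $\ord\, b\geq 6$.
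\item\label{W2} For any minimal pair of sections of $L^4$ and $L^6$, the holomorphic $2$-forms on a smooth projective model of the associated surface are the forms $\eta\wedge dx/y$ with $\eta\in H^0(B,\omega_B\otimes L)$. If $\deg L>0$, this model has irregularity $g(B)$.
\end{enumerate}
Since the construction in \ref{W1} is canonical, the elements of $\Aut_j(J)$ preserving the zero section act on $L$ and on $V$. They fix $a$ and $b$, and the inclusion $W\subset V$ is equivariant.

\begin{lem}\label{lem: open}
The restriction map $\CH_0(J)_\alb\to\CH_0(W)$ is injective.
\end{lem}
\begin{proof}
A class $\alpha$ in the kernel is supported on the zero section and the singular fibers. Each singular fiber is a connected union of rational curves and meets the zero section. So $\alpha=o_*\beta$, where $o\colon B\to J$ is the zero section and $\beta\in\CH_0(B)$. Then $\beta=j_*\alpha=0$ by Abel's theorem.
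\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: vary}]
As $j$ is not isotrivial, $a$ and $b$ are nonzero and the rational function $a^3/b^2$ is nonconstant. In particular, $\deg L>0$. The automorphism of $B$ induced by $\sigma$ preserves this function, so it has finite order. A power of $\sigma$ is thus an automorphism of the generic fiber fixing the origin. Hence $\sigma$ has finite order, say $n$.

Let $\iota$ be the fiberwise inversion of $J$. It commutes with $\sigma$, so the group $G=\langle\sigma,\iota\rangle$ is finite, and
\[
e=\frac{1-\iota}{2}\cdot\Bigl(1-\frac1n\sum_{k=1}^{n}\sigma^k\Bigr)\in\QQ[G]
\]
is an idempotent. We claim that
\begin{equation}\label{eq: claim}
e[P]=0\ \text{ in }\CH_0(W)_\QQ\quad\text{for every }P\in W.
\end{equation}
Granting this, let $\alpha\in\CH_0(J)_{\alb,\QQ}$. Then $e\alpha=0$ by Lemma~\ref{lem: open}, while $\iota_*\alpha=-\alpha$ by Lemma~\ref{lem: fibers}. Hence $\alpha=\frac1n\sum_k\sigma^k_*\alpha$, which is fixed by $\sigma$.

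Let us prove \eqref{eq: claim}. The values of $ax$ and $b$ at $P$ lie in the same fiber of the line bundle $L^6$. So there is a pair $(s,t)\in\CC^2\setminus\{0\}$ such that $sax+tb$ vanishes at $P$. Consider the $G$-invariant hypersurface \eqref{eq: pencil} in $V\times\Aff^1$, that is,
\[
y^2-x^3-ax-b=\lambda\,(sax+tb).
\]
Since $a$ and $b$ are nonzero, $sax+tb$ does not vanish identically on $W$. Therefore the hypersurface is irreducible and projects birationally to $V$, which is birational to $B\times\PP^2$.

Let $\mw$ be the open part of the hypersurface on which the projection $\lambda$ to $\Aff^1$ is smooth. Its fiber over $0$ is $W$. By equivariant resolution of singularities, $\mw$ has a smooth projective $G$-equivariant compactification $X$ on which $\lambda$ extends to a morphism $h\colon X\to\PP^1$.

For general $\lambda$, the pair $((1+s\lambda)a,(1+t\lambda)b)$ is minimal, because it has nonzero discriminant and the same vanishing orders as $(a,b)$. The fiber $X_\lambda$ is a smooth projective model of the associated surface. By \ref{W2}, there are $G$-equivariant isomorphisms
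\[
H^{2,0}(X_\lambda)\cong H^0(B,\omega_B\otimes L)\cong H^{2,0}(J),\qquad H^1(X_\lambda)\cong H^1(B).
\]
Thus $\sigma$ acts trivially on $H^{2,0}(X_\lambda)$, and, by Poincar\'e duality, $\iota$ acts trivially on $H^3(X_\lambda)$ and $H^4(X_\lambda)$. So $e$ annihilates these three spaces, and Proposition~\ref{prop: vertical} applies.

Restriction to $\mw$, followed by intersection with the divisor $W=\{\lambda=0\}$, defines a $G$-equivariant map
\[
\mathrm{res}\colon\CH_1(X)_\QQ\to\CH_1(\mw)_\QQ\to\CH_0(W)_\QQ.
\]
It kills vertical classes. Indeed, a curve in a fiber of $\mw\to\Aff^1$ is either disjoint from $W$ or contained in $W$, and the normal bundle of $W$ is trivial. On the other hand, let $\Gamma\subset X$ be the closure of $(\{P\}\times\Aff^1)\cap\mw$. This curve meets $W$ transversally in the single point $P$. Since $e[\Gamma]$ is vertical, we get
\[
e[P]=\mathrm{res}(e[\Gamma])=0.\qedhere
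\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\sigma\in\Aut_f(S)\cap\Aut_s(S)$. The automorphism $\sigma_J$ preserves the zero section, and it is symplectic by Proposition~\ref{prop: reduction}. By Theorem~\ref{thm: const} or Theorem~\ref{thm: vary}, it is the identity on $\CH_0(J)_{\alb,\QQ}$. The second assertion of Proposition~\ref{prop: reduction} now shows that $\sigma$ is the identity on $\CH_0(S)_\alb$.
\end{proof}

\end{document}
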